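# Sharp transfer theorems for algebras over operads, and a Frobenius obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutiérrez gave sufficient conditions for transferring algebras over cofibrant coloured operads along derived adjunctions, localizations and colocalizations. We give necessary and sufficient conditions. For truncation functors we then remove the cofibrancy hypothesis, by showing that transfer depends only on the Goodwillie differentials of the free algebra functor. For simplicial modules these differentials are built from Frobenius pullbacks, which gives sharp dimension thresholds. All truncations over all noetherian $\mathbb F_p$-algebras of dimension at most $d$ preserve simplicial commutative algebras if and only if $d\le 2p-2$. They preserve algebras over all operads if and only if $d\le 2$.

## 1. Introduction

### Previous results

Extending [CGMV], Gutiérrez [G, Theorems 4.7, 4.8] transferred algebras over a cofibrant operad along the unit and counit of a derived monoidal Quillen adjunction. For localizations and colocalizations he obtained homotopy unique transfers under tensor-closure hypotheses [G, Theorems 5.7, 5.8, 6.3, 6.4]. The strongest later results that I know are the following.

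* Under tensor-closure hypotheses, transfer is functorial and holds for $\Sigma$-cofibrant operads and for $\infty$-operads [HA, §2.2.1], [W], [GRSØ].
* All coloured operads can be treated under strong assumptions on the model category. These hold for simplicial sets, symmetric spectra, and complexes over a field of characteristic zero [WY1]; see also [PS].
* Transfer can be characterized by asking that the free algebra monad, or the forgetful functor, preserve local equivalences or colocal objects [CRT], [BW], [WY2]. These conditions involve the whole nonlinear monad.
* For commutative algebras there are criteria in terms of symmetric powers [W] and, in equivariant spectra, norms [Hi]. Clausen and Scholze use compatibility with Frobenius as a sufficient condition for completions of analytic rings to be animated commutative rings [CS, Lecture XII]; see also [RC, §4].

### Conventions

We work with presentable $\infty$-categories. A *localization* is the localization at a set of maps. A *colocalization* is the coreflection onto the closure of a set of objects under colimits. These are the functors presented by left and right Bousfield localizations of combinatorial model categories.

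A localization $L$ *preserves algebras* if every algebra $X$ admits an algebra map $X\to X'$ whose underlying map is an $L$-localization. The definition for a colocalization $K$ is dual. We assume neither uniqueness nor functoriality. In every case where we prove preservation, however, the lift is functorial and unique up to a contractible space of choices (Lemma 2.1).

### The optimal hypotheses for cofibrant operads

Let $\mathcal M$ be presentably symmetric monoidal and let $P$ be a $C$-coloured $\infty$-operad enriched in $\mathcal M$. Its algebras are the algebras over the monad

$$TX(c)=\coprod_{n\ge0}\Big(\coprod_{c_1,\dots,c_n}P(c_1,\dots,c_n;c)\otimes X(c_1)\otimes\dots\otimes X(c_n)\Big)_{h\Sigma_n}\tag{1}$$

on $\mathcal M^C$. This is the homotopy-invariant form of the theory of algebras over $\Sigma$-cofibrant operads; see [PS], [Ha] for the comparison.

**Theorem A.** *Let $\mathcal M$ be pointed and let $L=(L_c)_{c\in C}$ be any family of localizations. The following are equivalent.*

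1. *$L$ preserves $P$-algebras.*
2. *For every $P$-algebra $X$, each composite $P(c_1,\dots,c_n;c)\otimes\bigotimes_iX(c_i)\to X(c)\to L_cX(c)$ extends, in the homotopy category, over $P(c_1,\dots,c_n;c)\otimes\bigotimes_iL_{c_i}X(c_i)$.*
3. *For all $n\ge1$, all colours, all $L_{c_1}$-equivalences $g$ and all objects $Y_2,\dots,Y_n$, the map $P(c_1,\dots,c_n;c)\otimes g\otimes Y_2\otimes\dots\otimes Y_n$ is an $L_c$-equivalence.*

*A family $(K_c)$ of colocalizations preserves $P$-algebras if and only if $P(c_1,\dots,c_n;c)\otimes A_1\otimes\dots\otimes A_n$ is $K_c$-colocal whenever $n\ge0$ and each $A_i$ is $K_{c_i}$-colocal.*

Suppose, for example, that $L$ preserves algebras over a single one-coloured operad of spaces having an operation of arity at least $2$. Then $L$-equivalences are closed under tensoring with all objects, so $L$ preserves algebras over every coloured $\infty$-operad.

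The uniqueness asserted in [G, Theorem 4.7] does not hold for a general adjunction. For base change along $\mathbb Q\to\mathbb Q\times\mathbb Q$, the unit $\mathbb Q\to\mathbb Q^2$ is an algebra map both for $\mathbb Q\times\mathbb Q$ and for a copy of $\mathbb Q[\epsilon]/\epsilon^2$. The correct statement is the following.

**Theorem B.** *Let $f^*\colon\mathcal M\to\mathcal N$ be a symmetric monoidal functor of additive presentably symmetric monoidal $\infty$-categories, with right adjoint $f_*$. Fix $1\le n\le\infty$. The following are equivalent.*

1. *For every $E_n$-algebra $X$, any two $E_n$-structures on $f_*f^*X$ that make the unit an algebra map have homotopic multiplications.*
2. *The monad $f_*f^*$ is idempotent.*

*In that case, transfer is unique up to contractible choice for every coloured operad in $\mathcal M$. The same statements hold for the counit of $f^*f_*$.*

Thus unique transfer is a question about localizations and colocalizations.

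### Removing cofibrancy

An *aisle* in a presentable stable $\infty$-category $\mathcal D$ is the closure $\mathcal U$ of a set of objects under colimits and extensions. It determines a $t$-structure [HA, 1.4.4.11], and hence cofibre sequences $KX\to X\to LX$. Here $K$ is the colocalization onto $\mathcal U$, and $L$ is the nullification with kernel $\mathcal U$. We call $K$ and $L$ its *truncations*. All exact localizations and colocalizations are of this form, as are connective covers.

Fix an aisle $\mathcal C\subseteq\mathcal D$, for example $\mathcal D$ itself or $D_{\ge0}(k)\subseteq D(k)$. For $G\colon\mathcal C\to\mathcal D$ put

$$\Delta_YG(A)=\operatorname{fib}\big(G(Y\oplus A)\to G(Y)\big),\qquad d_YG(A)=\operatorname*{colim}_m\ \Sigma^{-m}\Delta_YG(\Sigma^mA).$$

The zero functor has degree $\le-1$. The functor $G$ has *degree $\le n$* if $Y\mapsto\Delta_YG(A)$ has degree $\le n-1$ for every $A$. Call $G$ *analytic* if it is a direct sum of functors of finite degree that preserve sifted colimits.

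**Theorem C.** *Let $T$ be an analytic monad on $\mathcal C$. Let $\mathcal U\subseteq\mathcal C$ be the aisle generated by a set $S$, with truncations $K$ and $L$.*

1. *$L$ preserves $T$-algebras if and only if $d_YT(A)\in\mathcal U$ for all $Y\in\mathcal C$ and $A\in S$.*
2. *$K$ preserves $T$-algebras if and only if $T(0)\in\mathcal U$ and $d_YT(A)\in\mathcal U$ for all $Y\in\mathcal U$ and $A\in S$.*

Theorem C applies to strict algebras over *every* coloured operad in simplicial modules over a commutative ring $k$. In that setting the criterion becomes numerical.

Throughout, $q=p^r$ is a prime power with $r\ge1$, and primes invertible in $k$ are ignored. Let $\Phi_q$ be derived base change along the ring map $k\to k/p$, $\lambda\mapsto\lambda^q$. We regard its values as $k$-modules through the quotient map. For an aisle $\mathcal U\subseteq D_{\ge0}(k)$ put

$$s_q(\mathcal U)=\inf\{s\ge0:\ \Sigma^s\Phi_q\,\mathcal U\subseteq\mathcal U\}.$$

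In §5 we attach to each operad $P$ numbers $\nu_q(P)\in\{2,3,\dots,\infty\}$. They record the lowest degree of a stable operation of weight $q$. For operads of simplicial sets they do not depend on $k$, and $\nu_q(\mathrm{Com})=2q-2$.

**Theorem D.** *Let $k$ be noetherian of finite Krull dimension. Let $\mathcal U\subseteq D_{\ge0}(k)$ be an aisle, and apply its truncations $K,L$ in every colour. Algebras are strict algebras in simplicial $k$-modules.*

1. *For any coloured operad $P$ of simplicial sets, $L$ preserves $P$-algebras if and only if $s_q(\mathcal U)\le\nu_q(P)$ for all $q$.*
2. *$L$ preserves commutative algebras if and only if $s_p(\mathcal U)\le2p-2$ for all primes $p$. The same criterion holds for $K$ and nonunital commutative algebras.*
3. *$L$ preserves algebras over all coloured operads in simplicial $k$-modules if and only if $s_q(\mathcal U)\le2$ for all $q$. The same criterion holds for $K$ and operads without constants.*
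4. *One always has $s_q(\mathcal U)\le\dim k/p$. For every $p$ and $d$ there is a field $\mathbb K$ of characteristic $p$, and an aisle over $\mathbb K[x_1,\dots,x_d]$ generated by one flat module, such that $s_q=d$ for all powers $q$ of $p$.*

The thresholds in the abstract follow from (2)–(4). For (co)localizations that are not truncations, we lose at most one dimension.

**Theorem E.** *Let $k$ be as in Theorem D. Let $P$ be any coloured operad in simplicial $k$-modules with $\dim k/p<\nu_q(P)$ for all $q$. Then every localization of $D_{\ge0}(k)$ preserves $P$-algebras. If $P$ has no constants, so does every colocalization.*

Over $\mathbb Z[x]$, for example, every left Bousfield localization of simplicial modules preserves algebras over every operad. By Theorem D this fails over some polynomial rings in three variables over a field.

Two limitations should be noted. Our criteria concern all algebras over a given operad, whereas [G] also allows hypotheses on one algebra at a time. Also, for (co)localizations that are not truncations, I do not decide the borderline case $\dim k/p=\nu_q(P)$.

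## 2. A lifting lemma

The following is an $\infty$-categorical form of results in [CRT], [BW], [GRSØ] and [WY2]. We include a proof.

**Lemma 2.1.** *Let $F\colon\mathcal C\rightleftarrows\mathcal A\colon U$ be an adjunction of presentable $\infty$-categories. Suppose that $U$ is conservative and preserves sifted colimits, and put $T=UF$.*

1. *If $T$ preserves $L$-equivalences, then $L$ preserves algebras.*
2. *$K$ preserves algebras if and only if $T$ preserves colocal objects.*

*In these cases the lifts are exactly the units of a localization of $\mathcal A$, respectively the counits of a colocalization. They are therefore functorial and unique up to contractible choice.*

*Proof.* Every algebra $X$ is naturally the realization of its bar resolution $FT^\bullet UX$.

(1) Let $W$ be the class of maps inverted by $LU$. It satisfies two-out-of-three, is closed under sifted colimits, and contains $Fg$ for every $L$-equivalence $g$. If $g,h\in W$, then $g\sqcup h$ is a realization of the maps $F(T^nUg\sqcup T^nUh)$, so it lies in $W$. Hence $W$ is closed under all colimits and is strongly saturated.

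Let $L$ be the localization at $S$, and let $\widetilde L$ be the localization of $\mathcal A$ at $FS$. By adjunction, an algebra is $\widetilde L$-local exactly when its underlying object is local. All $\widetilde L$-equivalences lie in $W$. Therefore $X\to\widetilde LX$ lifts the $L$-localization. For any other lift $X\to X'$, the induced map $\widetilde LX\to X'$ is an equivalence because $U$ is conservative.

(2) Suppose that $A$ is colocal and that $X'\to FA$ lifts the colocalization. The unit $A\to TA$ lifts to $UX'$. So $FA$ is a retract of $X'$, and $TA$ is colocal.

Conversely, suppose that $T$ preserves colocal objects. The bar argument above shows that the algebras with colocal underlying object are closed under colimits. Let $S$ generate the colocal objects, and let $\widetilde K$ be the colocalization at $FS$. Then $U\widetilde KX$ is colocal, and $U\widetilde KX\to UX$ is an $S$-colocal equivalence by adjunction. Every algebra with colocal underlying object is $\widetilde K$-colocal, by its bar resolution. Uniqueness follows as in (1). ∎

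## 3. Proofs of Theorems A and B

### Proof of Theorem A

The implication (1)⇒(2) is immediate. If (3) holds, changing one tensor factor at a time in formula (1) shows that $T$ preserves $L$-equivalences. Lemma 2.1 then shows that $L$ preserves algebras.

For the remaining claims, take objects $Y_1,\dots,Y_n$. Let $Y\in\mathcal M^C$ be their coproduct, with $Y_i$ placed in colour $c_i$. Expand $TY(c)$ by distributivity. The terms containing each $Y_i$ exactly once form one free $\Sigma_n$-orbit. They therefore contribute a coproduct summand

$$P(c_1,\dots,c_n;c)\otimes Y_1\otimes\dots\otimes Y_n\longrightarrow TY(c).\tag{2}$$

This map is the action map of the free algebra, restricted to the generators. Since $\mathcal M$ is pointed, it has a retraction $\rho$.

We prove (2)⇒(3) by adapting the retraction argument of Day's reflection theorem [D]. Put $Q=P(c_1,\dots,c_n;c)\otimes Y_2\otimes\dots\otimes Y_n$. Let $Z$ be $L_c$-local, and take $Y_1=\underline{\mathrm{Hom}}(Q,Z)$. The map $\mathrm{ev}\circ\rho\colon TY(c)\to Z$ extends over $L_cTY(c)$. Condition (2) for the free algebra on $Y$ gives a composite

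$$Q\otimes L_{c_1}Y_1\to P(c_1,\dots,c_n;c)\otimes\bigotimes_iL_{c_i}TY(c_i)\to L_cTY(c)\to Z$$

whose restriction to $Q\otimes Y_1$ is the evaluation map. Its adjoint is a retraction of $Y_1\to L_{c_1}Y_1$. Hence $\underline{\mathrm{Hom}}(Q,Z)$ is $L_{c_1}$-local for every $L_c$-local $Z$. By adjunction, this is condition (3).

For colocalizations, the stated condition implies that $T$ preserves colocal objects, by formula (1). The converse holds because the map (2) has a retraction. Now apply Lemma 2.1. ∎

For the consequence stated after Theorem A, note that $\mathbf 1$ is a retract of $P(n)\otimes\mathbf 1$ when $P(n)$ is a nonempty space, and take $Y_3=\dots=Y_n=\mathbf 1$.

### Proof of Theorem B

Put $R=f_*f^*$. It is additive and lax symmetric monoidal, and its unit $\eta$ is monoidal.

Suppose that $R$ is idempotent. Then it is a localization that preserves $E_n$-algebras. By Theorem A and Lemma 2.1 it lifts uniquely for every coloured operad. This gives (1), since an endomorphism of $RX$ under $X$ is homotopic to the identity.

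Conversely, assume (1). Let $X_1,X_2$ be commutative algebras, and let $\delta\colon RX_1\to RX_2$ be a map in $\mathcal M$ with $\delta\eta\simeq0$. We show that $\delta\simeq0$.

Put $X=X_1\times X_2$. The automorphism $\phi=1+\delta$ of $RX=RX_1\oplus RX_2$ satisfies $\phi\eta\simeq\eta$. Transporting the standard algebra structure along $\phi$ gives another structure for which $\eta$ is an algebra map. By (1), $\phi$ preserves the standard multiplication up to homotopy.

Now $\phi$ fixes the idempotent $(0,1)\colon\mathbf 1\to RX$. It therefore commutes with multiplication by this idempotent, which is the projection $\pi$ onto $RX_2$. Restricting $\pi\phi\simeq\phi\pi$ to $RX_1$ gives $\delta\simeq0$.

Every object is a retract of its free commutative algebra, so the conclusion holds for arbitrary objects $X_1,X_2$. Apply it to $\delta=R\eta_Y-\eta_{RY}\colon RY\to RRY$. We obtain $R\eta=\eta R$ in the homotopy category, so $R$ is idempotent.

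For the comonad $R'=f^*f_*$, the same argument applies to maps $\delta$ with $\varepsilon\delta\simeq0$, and then to $R'\varepsilon-\varepsilon R'$. Conversely, suppose that $R'$ is idempotent. Its colocal objects contain the image of $f^*$, and they are closed under tensor products by Theorem A applied to $E_n$. So Theorem A applies to every operad $f^*P$. ∎

## 4. Linearization

Let $H\colon\mathcal C\to\mathcal D$ preserve sifted colimits, with $H(0)=0$. Put $H_m=\Sigma^{-m}H\Sigma^m$ and $dH=\operatorname{colim}_mH_m$. The functor $dH$ is reduced and excisive [HA, 6.1.1.10, 6.1.1.28], and it preserves filtered colimits. Hence it preserves all colimits.

Let $\mathrm{cr}_jH(A_1,\dots,A_j)$ be the $j$-th cross effect, which is a natural summand of $H(A_1\oplus\dots\oplus A_j)$. We use the bar construction of Dold and Puppe [DP]. Since $\Sigma A=|A^{\oplus\bullet}|$, we have $H(\Sigma A)=|H(A^{\oplus\bullet})|$. The normalized term in degree $j$ is $\mathrm{cr}_jH(A,\dots,A)$. The skeletal filtration therefore gives:

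> $(*)$ The object $H_1(A)$ has an exhaustive increasing filtration with layers $\Sigma^{j-1}\mathrm{cr}_jH(A,\dots,A)$, for $j\ge1$. Its first stage is the canonical map $H(A)\to H_1(A)$. The fibre of this map has such a filtration with layers $\Sigma^{j-2}\mathrm{cr}_jH(A,\dots,A)$, for $j\ge2$.

What matters is that no negative suspension occurs in either filtration.

**Lemma 4.1.** *Let $G$ be analytic, let $\mathcal U\subseteq\mathcal C$ be an aisle, and let $\mathcal Y$ be either $\mathcal C$ or $\mathcal U$. The following are equivalent.*

1. *$\Delta_YG(\mathcal U)\subseteq\mathcal U$ for all $Y\in\mathcal Y$.*
2. *$d_YG(\mathcal U)\subseteq\mathcal U$ for all $Y\in\mathcal Y$.*

*Condition (2) may be checked on generators of $\mathcal U$.*

*Proof.* If a functor $H$ as above preserves $\mathcal U$, then by $(*)$ so do $H_1$, all the $H_m$, and $dH$. This proves (1)⇒(2). The last assertion holds because $d_YG$ preserves colimits, and hence cofibre sequences.

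For (2)⇒(1), pass to summands so that $G$ has degree $\le n$, and induct on $n$. The case $n\le0$ is trivial.

For $B\in\mathcal U$ put $G^B(Y)=\Delta_YG(B)$. This functor has degree $\le n-1$ and is a retract of $G(-\oplus B)$. Thus $d_YG^B$ is a retract of $d_{Y\oplus B}G$. So $G^B$ satisfies (2), and by induction it satisfies (1).

Fix $Y\in\mathcal Y$ and put $H=\Delta_YG$. We have shown that

$$\mathrm{cr}_2H(A,B)=\Delta_YG^B(A)\in\mathcal U\qquad\text{for all }A,B\in\mathcal U.$$

Apply the first sentence of the proof to the functor $\mathrm{cr}_2H(-,\Sigma^mB)$. This gives

$$\mathrm{cr}_2H_m(A,B)=\Sigma^{-m}\mathrm{cr}_2H(\Sigma^mA,\Sigma^mB)\in\mathcal U.$$

For $j\ge2$, the object $\mathrm{cr}_jH_m(A,\dots,A)$ is a retract of $\mathrm{cr}_2H_m(A,A^{\oplus(j-1)})$, so it also lies in $\mathcal U$. By $(*)$, the fibre of each map $H_m(A)\to H_{m+1}(A)$ lies in $\mathcal U$. Taking extensions and a colimit, so does the fibre of $H(A)\to dH(A)$. Since $dH(A)\in\mathcal U$, we conclude that $H(A)\in\mathcal U$. ∎

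### Proof of Theorem C

(1) Suppose that $L$ preserves algebras. Let $Y\in\mathcal C$ and $A\in\mathcal U$, and choose a lift $F(Y\oplus A)\to X'$ of the localization. Since $UX'$ is local, the adjoint map $Y\oplus A\to UX'$ factors through the projection to $Y$. Hence the localization map of $T(Y\oplus A)$ factors through $TY$, and so it is null on the summand $\Delta_YT(A)$. The localization map of this summand is therefore null, which means that the summand lies in $\mathcal U$. Now apply Lemma 4.1.

Conversely, assume the condition on differentials. Lemma 4.1 gives $\Delta_XT(\mathcal U)\subseteq\mathcal U$ for all $X$. The cofibre $LX$ of $KX\to X$ is the realization of the bar construction $X\oplus(KX)^{\oplus\bullet}$. Thus $TX\to TLX$ is a realization of the $L$-equivalences

$$TX\longrightarrow TX\oplus\Delta_XT\big((KX)^{\oplus n}\big).$$

It is therefore an $L$-equivalence. By two-out-of-three, $T$ preserves all $L$-equivalences, and Lemma 2.1 applies.

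(2) The inclusion $T(\mathcal U)\subseteq\mathcal U$ holds exactly when $T(0)\in\mathcal U$ and $\Delta_YT(\mathcal U)\subseteq\mathcal U$ for all $Y\in\mathcal U$. Apply Lemmas 2.1 and 4.1. ∎

## 5. The differentials of an arbitrary operad

Let $k$ be a commutative ring and let $P$ be any $C$-coloured operad in simplicial $k$-modules. Its strict algebras have a transferred combinatorial model structure [BM, Theorem 2.1].

In both algebras and modules, geometric realization is the diagonal. Diagonals and filtered colimits preserve weak equivalences and commute with the forgetful functor. The derived forgetful functor therefore preserves sifted colimits [HTT, 5.5.8.17], and it is conservative.

On cofibrant objects, the resulting monad $T$ is given by formula (1) with *strict* coinvariants. Its arity $n$ summand has degree $\le n$. So $T$ is analytic on $D_{\ge0}(k)^C$.

For a simplicial right $k[\Sigma_i]$-module $W$ and a cofibrant simplicial module $A$, put

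$$H_W(A)=W\otimes_{k[\Sigma_i]}A^{\otimes i},$$

computed degreewise. This construction preserves simplicial homotopies, diagonals and filtered colimits. It therefore defines a functor on $D_{\ge0}(k)$ that preserves sifted colimits.

For $i\ge1$, the functor $dH_W$ preserves colimits. So $dH_W=B_W\otimes^{\mathbb L}_k-$ for a $k$-bimodule spectrum $B_W$. Explicitly,

$$\pi_jB_W=\operatorname*{colim}_m\pi_{j+m}H_W(S^m),$$

where $S^m$ is the reduced free $k$-module on $\Delta^m/\partial\Delta^m$.

Say that a bimodule spectrum $B$ has *type $q$* if $pb=0$ and $b\lambda=\lambda^qb$ for all $b\in\pi_*B$ and $\lambda\in k$.

**Lemma 5.1.** *Let $i\ge2$. Then $B_W$ is $2$-connective. It vanishes unless $i$ is a prime power $q$, in which case it has type $q$.*

*Proof.* Choose a degreewise exact presentation $W^1\to W^0\to W\to0$ by modules induced from the trivial group. For example, use the action map $W\otimes k[\Sigma_i]\to W$, and do the same for its kernel. This gives an exact sequence of simplicial modules

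$$0\to J\to H_{W^1}(S^m)\to H_{W^0}(S^m)\to H_W(S^m)\to0.$$

The two middle terms are tensor products with $(S^m)^{\otimes i}$, so they are $2m$-connective. The module $J$ vanishes in simplicial degrees below $m$. Hence $H_W(S^m)$ is $(m+2)$-connective for $m\ge2$, and $B_W$ is $2$-connective.

The functor $H_W$ sends multiplication by $\lambda$ to multiplication by $\lambda^i$. Thus $b\lambda=\lambda^ib$. Flat base change to $k[x,y]$ replaces $\pi_*B_W$ by $(\pi_*B_W)[x,y]$. Since the right action is additive, $(x+y)^i-x^i-y^i$ annihilates this module. So $\pi_*B_W$ is killed by all $\binom ia$ with $0<a<i$. The greatest common divisor of these integers is $p$ if $i$ is a power of $p$, and is $1$ otherwise. ∎

**Lemma 5.2.** *Let $q$ be a power of $p$.*

1. *For the trivial $k[\Sigma_q]$-module $W=k$, the bimodule $B_W$ is $(2q-2)$-connective and $\pi_{2q-2}B_W\cong k/p$.*
2. *There is a $k[\Sigma_q]$-module $W$ with $\pi_2B_W\cong k/p$.*

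*Proof.* For cofibrant $A$ let $\Gamma^qA=(A^{\otimes q})^{\Sigma_q}$. By $(*)$, the object $d\Gamma^q(k)$ is connective. Also by $(*)$, the group $\pi_0(\Gamma^q)_1(k)$ is the cokernel of the multiplication map

$$\bigoplus_{0<a<q}\Gamma^a(k)\otimes\Gamma^{q-a}(k)\to\Gamma^q(k).$$

The components of this map are the integers $\binom qa$, so the cokernel is $k/p$.

Now let $m\ge1$ and $j\ge2$. The object $\mathrm{cr}_j\Gamma^q(S^m,\dots,S^m)$ is a sum of $j$-fold tensor products of $m$-connective objects. By $(*)$, the later stabilization maps have $1$-connective fibres. Hence $\pi_0d\Gamma^q(k)=k/p$.

For (1) we have $H_W=\mathrm{Sym}^q$. The décalage theorem gives a natural equivalence $\mathrm{Sym}^q(\Sigma^2A)\simeq\Sigma^{2q}\Gamma^q(A)$ for connective $A$ [I, I.4.3.2.1], [SAG, 25.2.4.2]. Therefore $d\,\mathrm{Sym}^q\simeq\Sigma^{2q-2}d\Gamma^q$.

For (2), let $W$ be the cokernel of

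$$k[\Sigma_q]\to\bigoplus_{\sigma\in\Sigma_q}k[\Sigma_q],\qquad z\mapsto((\sigma-1)z)_\sigma.$$

There is a natural exact sequence

$$0\to\Gamma^qA\to A^{\otimes q}\to\bigoplus_\sigma A^{\otimes q}\to H_W(A)\to0.$$

The two middle functors have zero linearization, by connectivity. Thus $dH_W\simeq\Sigma^2d\Gamma^q$. ∎

We now define $\nu_q(P)$. Let $Y_0$ be the constant free module of countably infinite rank in every colour. For colours $e,c$ put

$$W_i^{e,c}=\bigoplus_{n\ge0}\Big(\bigoplus_{c_1,\dots,c_n}P(\underbrace{e,\dots,e}_{i},c_1,\dots,c_n;c)\otimes Y_0(c_1)\otimes\dots\otimes Y_0(c_n)\Big)_{\Sigma_n}.$$

If $A$ is placed in colour $e$, expanding tensor powers gives

$$\Delta_{Y_0}T(A)(c)=\bigoplus_{i\ge1}H_{W_i^{e,c}}(A).\tag{3}$$

We call the $i$-th summand the part of *weight $i$*.

**Definition.** Put $B_q(P)=\bigoplus_{e,c}B_{W_q^{e,c}}$ and $\nu_q(P)=\inf\{j:\pi_jB_q(P)\ne0\}$.

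Lemma 5.1 gives $\nu_q(P)\ge2$. For the unital or nonunital commutative operad, $W_q=\mathrm{Sym}(Y_0)$ with trivial action. Lemma 5.2 then gives $\nu_q=2q-2$.

**Proposition 5.3.** *Let $\mathcal U\subseteq D_{\ge0}(k)$ be an aisle. Then $L$ preserves $P$-algebras if and only if $B_q(P)\otimes_k^{\mathbb L}\mathcal U\subseteq\mathcal U$ for all $q$. If this holds and $P$ has no constants, then $K$ also preserves $P$-algebras.*

*Proof.* Apply Theorem C to $\mathcal U^C$, which is generated by objects concentrated in one colour. The functor $Y\mapsto d_YT(A)$ preserves sifted colimits, and $Y_0$ generates $D_{\ge0}(k)^C$ under retracts and sifted colimits. It is therefore enough to consider $Y=Y_0$.

In (3), the weight one part is tensoring with a connective module. This preserves $\mathcal U$, since connective modules are generated by $k$ under colimits. The other weights are described by Lemma 5.1. ∎

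## 6. The numerical criterion

In this section $k$ is noetherian of finite dimension, $\mathcal U\subseteq D_{\ge0}(k)$ is an aisle, and all tensor products are derived. The first lemma is a residue field argument in the style of Neeman [N], with control of the suspensions.

**Lemma 6.1.** *Let $R$ be a nonzero quotient of $k$ and let $N\in D(R)$. If $\kappa\otimes_RN\in\mathcal U$ for every residue field $\kappa=\kappa(\mathfrak p)$ of $R$, then $\Sigma^{\dim R}N\in\mathcal U$.*

*Proof.* We show by induction on $t$ that $\Sigma^tM\otimes_RN\in\mathcal U$ whenever all finitely generated submodules of the $R$-module $M$ have dimension $\le t$.

Using filtered colimits and prime filtrations, we may assume that $M=R/\mathfrak p$. If $t=0$, then $M$ is a residue field. Otherwise the induction hypothesis applies to $Q=\kappa(\mathfrak p)/M$, and we use the cofibre sequence

$$\Sigma^{t-1}\kappa(\mathfrak p)\to\Sigma^{t-1}Q\to\Sigma^tM.$$

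Finally take $M=R$. ∎

**Lemma 6.2.** *Put $s=s_q(\mathcal U)$, and let $B$ be a bimodule of type $q$.*

1. *$s\le\dim k/p$.*
2. *If $B$ is $s$-connective, then $B\otimes_k\mathcal U\subseteq\mathcal U$.*
3. *Suppose that $B$ is $\nu$-connective with $\nu\ge0$, and that $\pi_\nu B$ is a nonzero free left $k/p$-module. If $B\otimes_k\mathcal U\subseteq\mathcal U$, then $s\le\nu$.*

*Proof.* Fix $A\in\mathcal U$. For a residue field $\kappa$ of $k$, let $a\le\infty$ be the lowest degree in which $\kappa\otimes_kA$ has nonzero homotopy. If $a$ is finite, then $\Sigma^a\kappa$ is a retract of $\kappa\otimes_kA\in\mathcal U$. In all cases, every $a$-connective complex of $\kappa$-vector spaces lies in $\mathcal U$.

(1) Let $\kappa$ be a residue field of $k/p$. The complex $\kappa\otimes_{k/p}\Phi_qA$ is the base change of $\kappa\otimes_kA$ along the $q$-th power map of $\kappa$. It is therefore $a$-connective and lies in $\mathcal U$. Apply Lemma 6.1 with $R=k/p$.

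(2) First let $B'$ be any connective bimodule of type $q$, and regard $E=\kappa\otimes_kB'$ as a right $k$-module. On $\mathrm{Tor}^k_*(\kappa,\pi_*B')$, an element $\lambda$ acts on the right as $\lambda^q$ does on the left. So this right action factors through $\kappa$. By the Tor spectral sequence, each $\pi_jE$ has a finite filtration whose quotients are right $\kappa$-vector spaces.

It follows that every $(\tau_{\le j}E)\otimes_kA$ is $a$-connective. Since $A$ is connective, this object agrees with $E\otimes_kA$ in degrees $\le j$. Thus $\kappa\otimes_kB'\otimes_kA$ is $a$-connective and lies in $\mathcal U$. Lemma 6.1 gives $\Sigma^dB'\otimes_kA\in\mathcal U$, where $d=\dim k$.

Taking $B'=\Sigma^{-d}\tau_{\ge d}B$ shows that $(\tau_{\ge d}B)\otimes_kA\in\mathcal U$. The finitely many remaining Postnikov layers of $B$ contribute

$$\Sigma^j\pi_jB\otimes_kA\simeq\pi_jB\otimes_{k/p}\Sigma^j\Phi_qA,\qquad s\le j<d.$$

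Each is built from $\Sigma^j\Phi_qA\in\mathcal U$ by colimits. Closure under extensions proves (2).

(3) By (1), $s$ is finite. Suppose that $s>\nu$, and put $B'=\Sigma^{s-1-\nu}B$. Consider the cofibre sequence

$$(\tau_{\ge s}B')\otimes_kA\to B'\otimes_kA\to\Sigma^{s-1}\pi_\nu B\otimes_kA.$$

The first term lies in $\mathcal U$ by (2), and the second by hypothesis. Hence so does the third, which has $\Sigma^{s-1}\Phi_qA$ as a retract. This holds for all $A\in\mathcal U$, contradicting the minimality of $s$. ∎

### Proof of Theorem D(1)–(3)

By Proposition 5.3 and Lemma 6.2(2), the inequalities $s_q\le\nu_q(P)$ imply that $L$ preserves $P$-algebras. This holds for every operad $P$ in simplicial $k$-modules. They imply the same for $K$ when $P$ has no constants.

(1) Suppose that $P$ comes from simplicial sets. Over $\mathbb Z$, the functors in (3) take degreewise free values, because coinvariants of permutation modules are free. Their formation therefore commutes with derived base change. So

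$$B_q(P)\simeq k\otimes_{\mathbb Z}B_q(P_{\mathbb Z})$$

as left modules. If $B_q(P_{\mathbb Z})\neq0$, its lowest homotopy group is a nonzero $\mathbb F_p$-vector space. Hence $\nu_q(P)$ is independent of $k$, and the lowest homotopy group of $B_q(P)$ is free over $k/p$. Necessity follows from Proposition 5.3 and Lemma 6.2(3).

(2) Suppose that $L$ preserves commutative algebras, or that $K$ preserves nonunital ones. Theorem C with $Y=0$ shows that $d\,\mathrm{Sym}^p$ preserves $\mathcal U$. Lemmas 5.2(1) and 6.2(3) then give $s_p\le2p-2$.

For the converse we first show that $s_{pq}\le s_p+s_q$. Let $\varphi^*$ be Frobenius pullback on $D(k/p)$. Then $\Phi_{pq}=\varphi^*\Phi_q$ and $\Phi_p=\varphi^*(k/p\otimes_k-)$. For $A\in\mathcal U$, the $k/p$-module $N=\Sigma^{s_q}\Phi_qA$ lies in $\mathcal U$. Its bar resolution expresses it as a colimit of $k/p$-modules $k/p\otimes_kN'$ with $N'\in\mathcal U$. Hence $\Sigma^{s_p}\varphi^*N\in\mathcal U$, as required.

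Thus $s_p\le2p-2$ implies

$$s_{p^r}\le r(2p-2)\le2p^r-2=\nu_{p^r}(\mathrm{Com}).$$

(3) Sufficiency follows from $\nu_q(P)\ge2$. For necessity, take $W$ as in Lemma 5.2(2). Define an operad by $P(1)=k$, $P(q)=W$, and $P(n)=0$ otherwise, so that composites of two $q$-ary operations are zero. Its monad is $A\mapsto A\oplus H_W(A)$. If $L$ or $K$ preserves its algebras, then $B_W\otimes_k\mathcal U\subseteq\mathcal U$ by Theorem C. Lemma 6.2(3) gives $s_q\le2$. ∎

## 7. Sharpness

The upper bound in Theorem D(4) is Lemma 6.2(1). To attain it, we construct a flat module with no low-degree extensions by its own Frobenius pullbacks. The use of increasing cardinalities to raise homological dimension goes back to Osofsky [O].

**Proposition 7.1.** *For every prime $p$ and every $d\ge0$ there are a field $\mathbb K$ of characteristic $p$ and a flat module $A$ over $R=\mathbb K[x_1,\dots,x_d]$ with the following property. For all powers $q$ of $p$ we have $\Phi_qA\ne0$, and*

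$$\mathrm{Ext}^j_R(A,\ \Phi_qA\otimes_{\mathbb K}W)=0$$

*for all $j<d$ and all $\mathbb K$-vector spaces $W$.*

*Proof.* For $d=0$ take $A=\mathbb K=\mathbb F_p$. Suppose that $\mathbb K$, $R$ and $A$ have been constructed for $d$.

**The construction.** Choose an infinite cardinal $\lambda\ge|R|,|A|$ and a set $\Lambda$ with $|\Lambda|>\lambda$. Let

$$\mathbb K'=\mathbb K(a_t,b_t:t\in\Lambda),\qquad V=\mathbb K'[x],$$

where the $a_t,b_t$ are independent indeterminates. Let $N\subset\mathbb K'(x)^2$ be the $V$-submodule generated by

$$e_1,\qquad e_2,\qquad\frac{e_1+b_te_2}{x-a_t}\quad(t\in\Lambda).$$

It is torsion-free, and hence flat. Frobenius is flat on $V$. So $N^{(q)}=\Phi_qN$ is the submodule of $\mathbb K'(x)^2$ generated by

$$e_1,\qquad e_2,\qquad\frac{e_1+b_t^qe_2}{(x-a_t)^q}\quad(t\in\Lambda).$$

Put $R'=R\otimes_{\mathbb K}V$ and $A'=A\otimes_{\mathbb K}N$. Then $R'$ is a polynomial ring in $d+1$ variables over $\mathbb K'$, and $A'$ is flat over it. Moreover $\Phi_qA'=\Phi_qA\otimes_{\mathbb K}N^{(q)}\ne0$.

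Fix $q$ and a $\mathbb K'$-vector space $W$. Put $M=N^{(q)}\otimes_{\mathbb K'}W$, and define

$$\mu_t\colon M^2\to M/(x-a_t)M,\qquad(m_1,m_2)\mapsto m_1+b_tm_2.$$

**Claim.** A nonzero element of $M^2$ is killed by only finitely many of the maps $\mu_t$.

By choosing a basis of $W$, we may assume that $M=N^{(q)}$. Inspection of the generators shows that $v-b_t^qu$ is regular at $a_t$ for every $(u,v)\in N^{(q)}$. Write $m_i=(u_i,v_i)$. If $\mu_t(m_1,m_2)=0$, then the rational function

$$v_1+b_tv_2-b_t^qu_1-b_t^{q+1}u_2$$

vanishes at $x=a_t$. For all but finitely many $t$, the elements $a_t,b_t$ are algebraically independent over a field containing the coefficients of the $u_i$ and $v_i$. For such a $t$, the vanishing forces $v_1+yv_2-y^qu_1-y^{q+1}u_2=0$ identically in $x$ and $y$. The exponents $0,1,q,q+1$ are distinct, so $m_1=m_2=0$. This proves the claim.

**The Ext groups.** There is an equivalence

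$$\mathrm{RHom}_{R'}(A',\Phi_qA'\otimes_{\mathbb K'}W)\simeq\mathrm{RHom}_V\big(N,\ \mathrm{RHom}_R(A,\Phi_qA\otimes_{\mathbb K}M)\big).$$

By induction, the inner complex has no cohomology below degree $d$. It therefore suffices to prove that $\mathrm{Hom}_V(N,E(M))=0$, where

$$E(-)=\mathrm{Ext}^d_R(A,\ \Phi_qA\otimes_{\mathbb K}-).$$

The additive functor $E$ on $\mathbb K$-vector spaces has two properties.

* It preserves injections, since they split. In particular, $E(M)$ is a torsion-free $V$-module.
* Every element of $E(M^2)$ comes from $E(M_0)$ for some $\mathbb K$-subspace $M_0\subseteq M^2$ with $|M_0|\le\lambda$. This is because $A$ has a free resolution whose terms have rank at most $\lambda$.

Let $h\colon N\to E(M)$ be $V$-linear, and put $\xi=(he_1,he_2)\in E(M^2)$. Since $e_1+b_te_2$ is divisible by $x-a_t$ in $N$, we have $E(\mu_t)\xi=0$ for every $t$.

Choose $M_0$ for $\xi$ as above. By the claim, at most $\lambda$ of the maps $\mu_t$ fail to be injective on $M_0$. So some $\mu_t$ is injective on $M_0$. Then $E(\mu_t)$ is injective on $E(M_0)$, and hence $\xi=0$.

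Thus $h$ factors through the torsion module $N/V^2$. Since $E(M)$ is torsion-free, $h=0$. ∎

### Proof of Theorem D(4)

The case $d=0$ follows from the upper bound. Let $d\ge1$, and let $\mathcal U$ be the aisle generated by the module $A$ of Proposition 7.1. For $j\ge0$,

$$[\Sigma^jA,\ \Sigma^{d-1}\Phi_qA]=\mathrm{Ext}_R^{d-1-j}(A,\Phi_qA)=0.$$

So $\Sigma^{d-1}\Phi_qA$ is a nonzero local object, and it cannot lie in $\mathcal U$. Hence $s_q\ge d$. Lemma 6.2(1) gives equality. ∎

## 8. Proof of Theorem E

Define $T^h$ by the formula for $T$, replacing each $P(c_1,\dots,c_n;c)$ by its tensor product with $k[E\Sigma_n]$. This replaces strict coinvariants by homotopy coinvariants. The map $T^h\to T$ is degreewise surjective. Its kernel $J$ defines an analytic functor, and there is a cofibre sequence

$$J\to T^h\to T.$$

We first show that for every aisle $\mathcal U\subseteq D_{\ge0}(k)$ and every $Y$,

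$$\Delta_YJ(\mathcal U^C)\subseteq\mathcal U^C.\tag{4}$$

By Lemma 4.1 and the argument of Proposition 5.3, it suffices to examine $d_{Y_0}J$. Its weight one part is tensoring with a connective module. In weight $i\ge2$, the functor $\Delta_{Y_0}T^h$ sends $m$-connective objects to $im$-connective objects, so its linearization vanishes. The remaining parts of $d_{Y_0}J$ are therefore given by summands of the bimodules $\Sigma^{-1}B_q(P)$. By hypothesis these are $(\dim k/p)$-connective. Lemma 6.2(1) and (2) now prove (4).

Since $k$ generates $D_{\ge0}(k)$ under colimits, tensoring with any connective module preserves local equivalences and colocal objects. Consequently $T^h$ preserves local equivalences. If $P$ has no constants, it also preserves colocal objects.

**Localizations.** Let $L$ be a localization. Its kernel $\mathcal U$ is presentable and closed under colimits and extensions, so it is an aisle. Represent an $L$-equivalence by a cofibration $X\to X'$ between cofibrant objects. Its cokernel $A$ lies in $\mathcal U^C$.

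Filter $TX'$ and $T^hX'$ by the number of tensor factors outside $X$. The cofibration splits in each simplicial degree. So the induced filtration of $JX'$ begins with $JX$, and its other layers are the weight summands of $\Delta_XJ(A)$. By (4), $JX'/JX\in\mathcal U^C$.

Now factor $TX\to TX'$ as

$$T^hX/JX\longrightarrow T^hX'/JX\longrightarrow T^hX'/JX'.$$

The first map is a pushout of the $L$-equivalence $T^hX\to T^hX'$. The second is a pushout of the $L$-equivalence $JX'/JX\to0$. Hence $T$ preserves $L$-equivalences, and Lemma 2.1 applies.

**Colocalizations.** Suppose that $P$ has no constants. Let $\mathcal U$ be the aisle generated by the colocal objects, and let $X$ be colocal. Then $T^hX$ is colocal, and $JX=\Delta_0J(X)$ lies in $\mathcal U^C$ by (4).

Thus $JX\to0$ is the nullification map of $JX$. By the small object argument, it is a transfinite composite of pushouts of maps $A\to0$ with $A$ colocal. The same is then true of its pushout $T^hX\to TX$. Since colocal objects are closed under colimits, $TX$ is colocal. Lemma 2.1 completes the proof. ∎
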